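\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rems}[defn]{Remarks}

\newcommand{\en}{E\ensuremath{_0}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\n}{\mathrm{N}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\title[The rank of a Clifford flow]{The rank of a Clifford flow from a spectral multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Margetts and Srinivasan that the rank of a Clifford flow, or of an even Clifford flow, is determined by its cocycle conjugacy class. The ranges of an \en-semigroup on a II$_1$ factor, together with their relative commutants, define an invariant family of subspaces of a Hilbert space. For these flows the subspaces record the parity of the number of particles before a given time. The parities locate the particles, and over a pair of positions the multiplicity is the square of the rank.
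\end{abstract}

\maketitle

\section{Introduction}

An \en-semigroup describes an irreversible time evolution of a von Neumann algebra by unital endomorphisms. Powers began their study, on factors of type I and of type II$_1$, in \cite{powers}. The basic examples in both settings come from the unilateral shift on $L^2(\R_+;\kk)$ by second quantization, and one first asks whether the rank $\dim\kk$ survives perturbation by a cocycle. On type I factors Arveson's index shows that it does (\cite{arveson}).

On the hyperfinite II$_1$ factor the corresponding examples are the Clifford flows and the even Clifford flows. Alevras \cite{alev} used Powers' boundary representation to define an index which separates the Clifford flows up to conjugacy. The question for cocycle conjugacy was settled, for both families, by Margetts and Srinivasan (\cite{MS1}, Theorem 9.6). They adapted Floricel's $C^*$-semiflows to reduce it to conjugacy of even Clifford flows, and then derived the index of those flows from the boundary representation of the Clifford flow. In \cite{MS2} they gave a second proof. It starts from the super product systems of the flows, which are constructed and computed in \cite{MS1} using modular conjugations and von Neumann modules. A cohomology theory is developed for such systems, and the ranks are separated by computing $2$-cocycles.

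The proof given here needs only the Clifford relations, the uniqueness of the trace and basic measure theory. It involves no unbounded generators or modules, and there is no cocycle equation to solve. In fact we discard the endomorphisms $\alpha_t$ at the first step and keep only their ranges, for $0\leq t\leq 1$.

Several ingredients come from earlier work. The subfactor generated by $\alpha_t(\m)$ and its relative commutant was considered by Powers and Alevras (\cite{powers}, \cite{alev}; see also \cite{BM}). Its Jones index does not see the rank of a Clifford flow. Our observation is that the relative position of these subfactors, as $t$ varies, does. That a cocycle transports the relative commutants coherently is the idea behind $C^*$-semiflows, and in discrete time it appears in \cite{BY}. For Clifford flows, the orthogonal complements of our subspaces are the spaces in which the ``defective'' $2$-cocycles of \cite{MS2} take their values, and two-particle vectors are used there too. The idea of extracting invariants from commuting projections, by diagonalizing them over a space of subsets of $[0,1]$, is due to Tsirelson and Liebscher in the setting of product systems (\cite{tsirel}; \cite{lieb}, Section 6).

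The paper is arranged as follows. Section 2 recalls cocycle conjugacy and the two families of flows. In Section 3 we define the splitting subspaces of an \en-semigroup and check their invariance. They are computed for both families in Section 4. In Section 5 we read off the rank, finite or infinite, and so prove the theorem.

\section{Preliminaries}

\begin{defn}
An \en-semigroup on a von Neumann algebra $\m$ is a pointwise weak-$*$ continuous semigroup $(\alpha_t)_{t\geq0}$ of normal unital $*$-endomorphisms with $\alpha_0=\mathrm{id}$. An $\alpha$-cocycle is a strongly continuous family of unitaries $U_t\in\m$ such that $U_{s+t}=U_s\alpha_s(U_t)$. We say that $\alpha$ is cocycle conjugate to an \en-semigroup $\beta$ on $\n$ if
\begin{equation}\label{cc}
\beta_t=\theta\circ\Ad U_t\circ\alpha_t\circ\theta^{-1}\qquad(t\geq0)
\end{equation}
for some $\alpha$-cocycle $U$ and some $*$-isomorphism $\theta:\m\to\n$.
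\end{defn}

Let $\kk$ be a separable real Hilbert space of dimension $n\in\{1,2,\ldots,\infty\}$, with complexification $\kk^\C$. Let $\Gamma_\kk$ be the antisymmetric Fock space over $L^2(\R_+;\kk^\C)$, with vacuum $\Omega$ and creation operators $a^*(f)\xi=f\wedge\xi$. For $f$ in the real space $L^2(\R_+;\kk)$ put $u(f)=a(f)+a^*(f)$. These self-adjoint operators satisfy
\begin{equation}\label{car}
u(f)u(g)+u(g)u(f)=2\ip{f,g}1,
\end{equation}
and $u(f_1)\cdots u(f_j)\Omega=f_1\wedge\cdots\wedge f_j$ whenever $f_1,\ldots,f_j$ are orthonormal. (In \cite{MS1} the operator $u(f)$ is divided by $\sqrt2$, which changes neither the algebras nor the flows below.)

\begin{ex}{\bf Clifford flows.}
The operators $u(f)$ generate a II$_1$ factor $\RR$, with trace $\tau(y)=\ip{\Omega,y\Omega}$ and $L^2(\RR)=\Gamma_\kk$. The Clifford flow of rank $n$ is the \en-semigroup on $\RR$ determined by $\alpha_t(u(f))=u(T_tf)$, where $T_t$ is the right shift by $t$ on $L^2(\R_+;\kk)$ (see \cite{powers}, \cite{alev}).
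\end{ex}

\begin{ex}{\bf Even Clifford flows.}
The products $u(f)u(g)$ generate a II$_1$ subfactor $\RR_e\subset\RR$, and $L^2(\RR_e)$ is the sum of the even particle spaces of $\Gamma_\kk$. Restricting the Clifford flow to $\RR_e$ gives the even Clifford flow of rank $n$.
\end{ex}

We use the standard description of Fock space by functions on finite sets. Let $\Delta_j$ be the collection of $j$-element subsets $x=\{x_1<\cdots<x_j\}$ of $(0,\infty)$, regarded as an open subset of $\R^j$ with Lebesgue measure. Give $\Delta_0=\{\emptyset\}$ mass one, and let $\Delta$ be the disjoint union of the $\Delta_j$. An antisymmetric tensor in $L^2(\R_+^j;(\kk^\C)^{\otimes j})$ is determined by its restriction to $\Delta_j$, and this restriction is arbitrary. After normalization we may therefore identify
\[
\Gamma_\kk=\bigoplus_{j\geq0}L^2\big(\Delta_j;(\kk^\C)^{\otimes j}\big),
\]
in such a way that, for $x\in\Delta_j$,
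\begin{equation}\label{wedge}
(f_1\wedge\cdots\wedge f_j)(x)=\sum_{\pi\in S_j}\sgn(\pi)\,f_{\pi(1)}(x_1)\otimes\cdots\otimes f_{\pi(j)}(x_j).
\end{equation}

\medskip

{\bf Notation:} The closed linear span of a set $S$ of vectors is written $[S]$, and the cardinality of a finite set $F$ is written $|F|$. For a Borel set $B\subseteq\Delta$, the projection of $\Gamma_\kk$ given by multiplication by the indicator function of $B$ is written $1_B$.

\section{Splitting subspaces}

Let $\alpha$ be an \en-semigroup on a II$_1$ factor $\m$, acting on $L^2(\m)$ with trace vector $\Omega$. Put $\m_t=\alpha_t(\m)'\cap\m$.

\begin{defn}
Set $K^\alpha=[\m_1\Omega]$. The splitting subspaces of $\alpha$ are
\[
K^\alpha_t=K^\alpha\cap[\alpha_t(\m)\m_t\Omega]\qquad(0<t<1).
\]
\end{defn}

\begin{prop}\label{invariance}
If $\alpha$ is cocycle conjugate to an \en-semigroup $\beta$ on $\n$, then there is a unitary $V:K^\alpha\to K^\beta$ such that $VK^\alpha_t=K^\beta_t$ for all $0<t<1$.
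\end{prop}

\begin{proof}
Take $\theta$ and $U$ as in (\ref{cc}), and put $\phi=\theta\circ\Ad U_1$. For $0\leq t\leq1$ we have $U_1=U_t\alpha_t(U_{1-t})$, and the second factor is a unitary of $\alpha_t(\m)$. Hence
\begin{equation}\label{ranges}
\phi(\alpha_t(\m))=\theta(U_t\alpha_t(\m)U_t^*)=\beta_t(\n)\qquad(0\leq t\leq1).
\end{equation}
Taking relative commutants gives $\phi(\m_t)=\beta_t(\n)'\cap\n$ for these $t$. Since $\phi$ preserves the trace, $y\Omega\mapsto\phi(y)\Omega$ extends to a unitary $L^2(\m)\to L^2(\n)$. Let $V$ be its restriction to $K^\alpha$.
\end{proof}

\section{Computation of the splitting subspaces}

In this section $\alpha$ is the Clifford flow on $\m=\RR$ or the even Clifford flow on $\m=\RR_e$.

Fix $t>0$. Choose an orthonormal basis $(e_i)_{i\in\Z}$ of $L^2(\R_+;\kk)$ such that $e_i$ vanishes outside $(0,t)$ for $i<0$, and outside $[t,\infty)$ for $i\geq0$. For a finite set $F=\{i_1<\cdots<i_j\}\subset\Z$ define the unitary
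\[
u_F=u(e_{i_1})\cdots u(e_{i_j}),\qquad u_\emptyset=1,
\]
and put $F_-=\{i\in F:i<0\}$ and $F_+=F\setminus F_-$. Note that $u_F\in\RR_e$ exactly when $|F|$ is even. In both cases the vectors $u_F\Omega$ with $u_F\in\m$ form an orthonormal basis of $L^2(\m)$, and $\alpha_t(\m)$ is the strongly closed span of those $u_E\in\m$ for which $E_-=\emptyset$. By (\ref{car}),
\begin{equation}\label{sign}
u_Eu_Fu_E^*=(-1)^{|E||F|-|E\cap F|}u_F.
\end{equation}

The first formula in the next lemma is the known description of the relative commutant (\cite{alev}, Proposition 2.9). We prove it by a sign argument of the kind used in \cite{MS1}, Section 8.

\begin{lem}\label{commutant}
We have
\begin{align*}
[\m_t\Omega]&=[\,u_F\Omega:\ F_+=\emptyset,\ |F_-|\text{ even}\,],\\
[\alpha_t(\m)\m_t\Omega]&=[\,u_F\Omega:\ u_F\in\m,\ |F_-|\text{ even}\,].
\end{align*}
\end{lem}

\begin{proof}
If $F_+=\emptyset$ and $|F_-|$ is even, then $u_F\in\m_t$ by (\ref{sign}). For every other $u_F\in\m$, (\ref{sign}) provides a unitary $w\in\alpha_t(\m)$ with $wu_Fw^*=-u_F$. Indeed, if there is some $i\in F_+$, take $w=u_{\{i,j\}}$ with $j\geq0$ and $j\notin F$. If $F_+=\emptyset$ and $|F|$ is odd, then $\m=\RR$ and we take $w=u(e_0)$. Any $y\in\m_t$ commutes with $w$, so
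\[
\tau(u_F^*y)=\tau(wu_F^*yw^*)=-\tau(u_F^*y),
\]
that is, $y\Omega\perp u_F\Omega$. This proves the first formula.

It follows that $[\alpha_t(\m)\m_t\Omega]$ is the closed span of the vectors $u_Eu_F\Omega=\pm u_{E\cup F}\Omega$, where $u_E\in\m$, $E_-=F_+=\emptyset$ and $|F|$ is even. This is the second formula.
\end{proof}

Now let
\[
X=\{x\in\Delta:\ x\subset(0,1),\ |x|\text{ even}\},\qquad
X_t=\{x\in X:\ |x\cap(0,t)|\text{ even}\}.
\]
These sets do not depend on the rank.

\begin{prop}\label{computation}
$K^\alpha=1_X\Gamma_\kk$, and $K^\alpha_t=1_{X_t}\Gamma_\kk$ for $0<t<1$.
\end{prop}

\begin{proof}
For $t>0$, partition $\Delta$ into the sets $\Delta^{p,q}$ consisting of those $x$ with $p$ points in $(0,t)$ and $q$ points in $[t,\infty)$. By (\ref{wedge}), the function $u_F\Omega$ vanishes outside $\Delta^{|F_-|,|F_+|}$. These functions form an orthonormal basis of $\Gamma_\kk$, so
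\[
[\,u_F\Omega:\ |F_-|=p,\ |F_+|=q\,]=1_{\Delta^{p,q}}\Gamma_\kk.
\]
The first formula of Lemma \ref{commutant}, with $t=1$, now gives $K^\alpha=1_X\Gamma_\kk$. The second says that $[\alpha_t(\m)\m_t\Omega]$ consists of the functions in $L^2(\m)$ which vanish where $|x\cap(0,t)|$ is odd. Intersecting with $K^\alpha$ gives $1_{X_t}\Gamma_\kk$.
\end{proof}

\section{Non cocycle conjugacy}

The points of a finite set $x$ are the places where the parity of $|x\cap(0,t)|$ jumps. A unitary which respects all the parities must therefore respect the positions of the particles, and this forces the ranks to agree.

\begin{lem}\label{multiplicity}
Let $\kk$ and $\hh$ be nonzero separable real Hilbert spaces. Suppose that a unitary $V:1_X\Gamma_\kk\to1_X\Gamma_\hh$ maps $1_{X_t}\Gamma_\kk$ onto $1_{X_t}\Gamma_\hh$ for all $0<t<1$. Then $\dim\kk=\dim\hh$.
\end{lem}

\begin{proof}
Let $\B$ be the collection of Borel sets $B\subseteq X$ with $V1_B=1_BV$. It is closed under complements in $X$, finite intersections and increasing countable unions, so it is a $\sigma$-algebra. By hypothesis it contains every $X_t$.

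For $j\geq1$ and $0<t\leq1$ put $Y_{j,t}=\{x\in X:|x\cap(0,t)|\geq j\}$. A set $x\in X$ lies in $Y_{j,t}$ if and only if there are rationals $0<r_1<\cdots<r_j<t$ with
\[
|x\cap(0,r_i)|\equiv i\pmod 2\qquad(i=1,\ldots,j).
\]
For one direction take $r_i$ just to the right of $x_i$. For the other, note that each of the $j$ changes of parity requires a further point of $x$. Thus $Y_{j,t}$ is a countable union of finite intersections of sets $X_r$ and their complements, and so $Y_{j,t}\in\B$. In particular $\B$ contains the triangle
\[
D=Y_{2,1}\setminus Y_{3,1}=\{x\in\Delta_2:\ 0<x_1<x_2<1\}
\]
and the sets $D\cap Y_{j,t}=\{x\in D:x_j<t\}$ for $j=1,2$. Hence $\B$ contains every Borel subset of $D$.

Let $v_1,\ldots,v_d$ be finitely many orthonormal vectors in $\kk^\C\otimes\kk^\C$. Let $\xi_i$ be the function equal to $v_i$ on $D$ and to zero elsewhere, and put $\eta_i=V\xi_i$. For every Borel set $B\subseteq D$,
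\[
\int_B\ip{\eta_i(x),\eta_j(x)}dx=\ip{V\xi_i,1_BV\xi_j}=\ip{\xi_i,1_B\xi_j}=\int_B\delta_{ij}\,dx.
\]
So $\eta_1(x),\ldots,\eta_d(x)$ are orthonormal in $\hh^\C\otimes\hh^\C$ for almost every $x\in D$, and therefore $d\leq(\dim\hh)^2$. As this holds for every finite $d\leq(\dim\kk)^2$, we get $\dim\kk\leq\dim\hh$. The same argument for $V^*$ gives the reverse inequality.
\end{proof}

\begin{thm}\label{main}
Let each of $\alpha$ and $\beta$ be a Clifford flow or an even Clifford flow, with respective ranks $n,m\in\{1,2,\ldots,\infty\}$. If $n\neq m$, then $\alpha$ and $\beta$ are not cocycle conjugate.
\end{thm}

\begin{proof}
If they are cocycle conjugate, Propositions \ref{invariance} and \ref{computation} give a unitary satisfying the hypothesis of Lemma \ref{multiplicity}. Hence $n=m$.
\end{proof}

\begin{rems}
1. Cocycle conjugacy was used only to obtain (\ref{ranges}). So for $n\neq m$ there is not even an isomorphism of the factors which carries the range of $\alpha_t$ onto the range of $\beta_t$ for all $0\leq t\leq1$.

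\noindent 2. The Clifford super product system of \cite{MS1}, \cite{MS2} has as its fibre $H_t$ the even Fock space over $L^2((0,t);\kk^\C)$, with multiplication given by shifting and taking wedge products. Here $H_1=1_X\Gamma_\kk$, and the range of the multiplication $H_t\otimes H_{1-t}\to H_1$ is $1_{X_t}\Gamma_\kk$. An isomorphism of super product systems preserves these ranges. Thus Lemma \ref{multiplicity} also recovers the result of \cite{MS2} that these systems are non-isomorphic for different ranks.

\noindent 3. The Clifford flow and the even Clifford flow of the same rank have the same splitting subspaces. Our argument therefore does not decide whether they are cocycle conjugate, a question raised at the end of \cite{MS1}.
\end{rems}

\end{document}
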